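\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Low-temperature thermodynamics of spin-1/2 orthogonal-dimer chain
from the Ising to the Heisenberg inter-dimer coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-1/2 orthogonal-dimer chain with a weak XXZ inter-dimer coupling,
including the fully isotropic Heisenberg chain.
We prove that any nonzero XY part of this coupling opens all the plateaux at $k/(2k+2)$, $k=1,2,\dots$,
of the saturation magnetization, and we find their widths uniformly in $k$.
A single lattice gas gives the free energy, entropy and specific heat across this whole series
with an exponentially small error.
The specific heat has an explicit double-peak form near each critical field.
At the field where the plateaux accumulate, the entropy vanishes only as $\ln\ln(1/T)/\ln(1/T)$.
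\end{abstract}

\maketitle

The orthogonal-dimer chain \cite{ivanov} shares its local geometry with the Shastry-Sutherland magnet
SrCu$_2$(BO$_3$)$_2$, and it also displays fractional magnetization plateaux \cite{koga}.
With Ising bonds between the dimers the chain is exactly solvable \cite{paulinelli,vs13}.
Verkholyak and Stre\v{c}ka \cite{source} explained its low-temperature specific heat by a separate lattice gas
at each critical field, in the spirit of the localized-magnon theory \cite{magnon}.
That description has no error estimate, and the sum of the separate contributions can overshoot the exact result.
Less is established for Heisenberg bonds.
Schulenburg and Richter \cite{sr} diagonalized fragments of up to 38 spins and inferred an infinite series
of plateaux at $k/(2k+2)$, which the review \cite{hsr} calls probably infinite.
A second-order expansion about the Ising limit produces the 1/3 plateau and suggests that higher orders
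would produce the others \cite{vs16}.
Lattice gases for related quantum chains have been justified by comparison with numerical data \cite{md}.
We know of no proof of the infinite series, and of no controlled theory of its thermodynamics.

In this paper we supply both for weak inter-dimer coupling.
The main results are the formula (\ref{D}) for the widths of all plateaux,
the error bound (\ref{err}) for the lattice gas,
and the specific-heat laws (\ref{ck}) and (\ref{log}).
The three technical estimates behind them are proved in the Appendices.

We consider an open chain of $L$ vertical dimers with total spins ${\bf S}_j$
and $L+1$ horizontal dimers with spins ${\bf a}_j,{\bf b}_j$:
\begin{equation}
\label{ham}
H=\sum_{j=0}^{L}\Big({\bf a}_j\cdot{\bf b}_j+\frac34\Big)
+\sum_{j=1}^{L}\Big[\frac{{\bf S}_j^2}{2}+g\,({\bf S}_j,{\bf b}_{j-1}+{\bf a}_j)_\gamma\Big]-hS^z_{\rm tot},
\end{equation}
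where $({\bf S},\boldsymbol{\sigma})_\gamma=S^z\sigma^z+\gamma(S^x\sigma^x+S^y\sigma^y)$ and $0\le\gamma\le1$.
The intra-dimer coupling $J$ is the unit of energy, $g=J_1/J$, $\beta=1/T$,
and the product of singlets has energy zero.
The model of Ref.~\cite{source} is $\gamma=0$, and the Heisenberg chain is $\gamma=1$.
Throughout we assume
\begin{equation}
\label{window}
0<g\le g_0,\qquad 1/2\le h\le 1+g^2,
\end{equation}
where $g_0$ is a sufficiently small absolute constant.
This window contains all critical fields below the 1/2 plateau.
The constants $C$, and those in $O(\cdot)$, are independent of $g,\gamma,k,h,T$ unless we say otherwise.
The free energy $f$, entropy $s$ and specific heat $c$ are taken per cell of four spins, for $L\to\infty$.

Let us first recall the known fragmentation of the chain \cite{ivanov,sr}.
Each ${\bf S}_j^2$ is conserved, and a vertical singlet decouples its two sides.
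The chain therefore splits into fragments made of $k\ge0$ vertical triplets and $k+1$ horizontal dimers.
Such a fragment occupies $\ell=k+1$ cells, and we denote its Hamiltonian by $H_k$.
Its lowest energy at $S^z_{\rm tot}=k$ has the form
\[
\varepsilon_k=k(1-h)+E_k,\qquad E_0=0,
\]
with $E_k$ independent of $h$.
The fragment $k=0$ is a free dimer, with the singlet at energy $0$
and the triplets $|+\rangle,|0\rangle,|-\rangle$ at $1-h$, $1$, $1+h$.
For every $k\ge1$ we show in Appendix~A that $\varepsilon_k$ is the nondegenerate ground-state energy of $H_k$,
that the gap above it is at least $g/4$, and that
\begin{equation}
\label{trace}
{\rm Tr}\,e^{-\beta(H_k-\varepsilon_k)}\le\big(1+3e^{-\beta g/4}\big)^{2k+1}.
\end{equation}

The plateaux are decided by the second differences $D_k=E_{k+1}-2E_k+E_{k-1}$.
For $\gamma=0$ one has $E_k=1-\sqrt{1+g^2}$ for all $k\ge1$, so only $D_1$ is nonzero.
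For $0<\gamma\le1$ we prove in Appendix~B that, for all $k\ge1$,
\begin{equation}
\label{D}
D_k=\frac{2+\sqrt3}{4\sqrt3}\,g^2\lambda^{k-1}\Big[1-(2-\sqrt3)^{2k}+O(g)\Big],
\qquad
\lambda=\frac{2+\sqrt3}{4}\,\gamma^2g^3\,[1+O(g)],
\end{equation}
where $\lambda$ does not depend on $k$.
The error is uniform in $k$, so all $D_k$ are positive at one and the same coupling, and they decrease geometrically.
Put $\tau_k=\sum_{j>k}(j-k)D_j$.
Its second difference is $D_k$, hence $E_k=\tau_k-\tau_0-uk$ with a constant $u$.
Equivalently,
\begin{equation}
\label{eps}
\varepsilon_k=(k+1)e_\infty+h-h_\infty+\tau_k,\qquad e_\infty=1-h-u,\qquad h_\infty=1-u+\tau_0 .
\end{equation}
Here $\tau_0=\frac12g^2[1+O(g)]$ by (\ref{D}), and $u=\frac12\gamma^2g^2[1+O(g)]$ by Appendix~B.
Thus $h_\infty=1+\frac12(1-\gamma^2)g^2+O(g^3)$.

The ground-state energy per cell, $e(h)$, is the infimum of energy divided by length over all fragment states.
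For $\gamma>0$ the free triplet $|+\rangle$ does not compete, because $1-h>e_\infty=\lim\varepsilon_k/(k+1)$.
The other candidates obey
\[
\frac{\varepsilon_k}{k+1}-\frac{\varepsilon_{k-1}}{k}=\frac{h_k-h}{k(k+1)},\qquad
h_k=1+kE_k-(k+1)E_{k-1},
\]
where $h_k$ is the critical field of Ref.~\cite{sr}. It follows that
\begin{equation}
\label{width}
h_{k+1}-h_k=(k+1)D_k>0,\qquad h_k\to h_\infty .
\end{equation}
For $h_k<h<h_{k+1}$ the fragment $k$ is thus the unique optimum,
and the magnetization is $k/(2k+2)$ of its saturation value.
It is $1/2$ for $h_\infty<h\le1+g^2$.
It vanishes for $h<h_1$, down to $h=0$, since $e(h)$ is even and concave.
This proves the infinite series of plateaux.
To leading order, the plateaux at $1/4$, $1/3$ and $3/8$ have the widths
$g^2$, $\frac32\gamma^2g^5$ and $\frac{15}{8}\gamma^4g^8$.
The mechanism, a convex repulsion between walls that splits a degenerate point,
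is familiar from the ANNNI model \cite{fs,hmy}.

Equation (\ref{eps}) has a direct lattice-gas meaning.
The vertical singlets are particles with chemical potential $h_\infty-h$,
and two consecutive particles separated by $k$ triplets repel each other with energy $\tau_k$.
We keep these states and the free triplet $|+\rangle$, which has length one and excess energy $u$.
As in any gas with interactions only between consecutive particles \cite{takahashi},
the free energy is fixed by a single equation:
\begin{equation}
\label{gas}
f_{\rm LG}=e_\infty-Tr,\qquad
e^{-\beta u-r}+e^{\beta(h_\infty-h)}\sum_{k=0}^\infty e^{-\beta\tau_k-(k+1)r}=1,\qquad r>0 .
\end{equation}
We prove in Appendix~C that for $0\le\gamma\le1$, all fields (\ref{window}) and $T\le g/C$,
\begin{equation}
\label{err}
\Big|\frac{\partial^n}{\partial\beta^n}\big(\beta f-\beta f_{\rm LG}\big)\Big|\le Ce^{-\beta g/10},\qquad n=0,1,2 .
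\end{equation}
In particular, $|c-c_{\rm LG}|\le C\beta^2e^{-\beta g/10}$.
The error is set by the scale $g$, whereas the whole series of plateaux has a width of order $g^2$.
The same equation therefore holds when neighbouring critical regions overlap,
and no separate contributions have to be added.

For $\gamma=0$ we have $u=0$ and $\tau_k=0$ for $k\ge1$.
Near $h_1=2-\sqrt{1+g^2}$, Eq.~(\ref{gas}) reduces to the gas with nearest-neighbour exclusion.
Near $h_\infty=\sqrt{1+g^2}$ the term containing $\tau_0$ is exponentially small,
and $r=\ln(1+e^{\beta(h_\infty-h)/2})$ is the result for an Ising chain.
These are the two models that Ref.~\cite{source} uses at the lower critical fields.

Let us now take $\gamma>0$ and examine the specific heat near $h_k$.
We let $T\to0$ with $y=(h-h_k)/T$ bounded, and allow constants to depend on $g,\gamma,k$ and the bound on $y$.
At $h=h_k$ the sequence $\varepsilon_j-(j+1)e(h_k)$ is convex in $j$ and vanishes at $j=k-1,k$.
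It is therefore at least $D_k$ times the distance of $j$ from this pair.
The free triplet has an excess energy of at least $u\ge D_k$ for $k\ge2$, and of $-E_1\ge\frac34D_1$ for $k=1$.
All states except $j=k-1,k$ thus contribute only $O(e^{-\beta D_k/2})$ to (\ref{gas})
and to its first two derivatives.
With $f=e(h_k)-T(y+\rho)$, the two remaining states give
\[
e^{-k\rho}+e^{-(k+1)\rho}=e^{y}.
\]
Let $P=1/(1+e^{\rho})$ be the fraction of the longer fragments.
Then $d\rho/dy=-1/(k+P)$ and $c=y^2d^2\rho/dy^2$.
Together with (\ref{err}) this gives, for the quantum chain,
\begin{equation}
\label{ck}
c=\frac{y^2P(1-P)}{(k+P)^3}+O\big(e^{-D_k/2T}\big),\qquad \frac{P^k}{(1-P)^{k+1}}=e^{y}.
\end{equation}
The leading term vanishes quadratically at the critical field and has a maximum on either side.
The residual entropy at $h_k$ is $\ln x_k$, where $x_k>1$ solves $x^{k+1}=x+1$.
The case $k=1$ is the known hard-dimer curve \cite{magnon,source}.

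The behaviour at the accumulation field $h=h_\infty$ is different.
We fix $g$ and $\gamma>0$, allow constants to depend on them, and put
\[
K=\frac{\ln(1/T)}{\ln(1/\lambda)},\qquad \Psi(T)=\sum_{k\ge0}(\beta\tau_k)^2e^{-\beta\tau_k}.
\]
By (\ref{D}), $\beta\tau_k$ lies between two positive multiples of $\lambda^{k-K}$,
so $\Psi$ stays between two positive constants.
We claim that, with ratios tending to one as $T\to0$,
\begin{equation}
\label{log}
s\simeq\frac{\ln K}{K},\qquad c\simeq\Psi(T)\,\frac{\ln K}{K^2}.
\end{equation}
To see this, regard the terms of (\ref{gas}) as probabilities of states with length $\ell$ and excess energy $v$.
At $h_\infty$ one has $v=\tau_k$ or $v=u$. Differentiation of (\ref{gas}) gives
\[
s_{\rm LG}=r+\frac{\langle\beta v\rangle}{\langle\ell\rangle},\qquad
c_{\rm LG}=\frac1{\langle\ell\rangle}
\Big\langle\Big(\beta v-\ell\,\frac{\langle\beta v\rangle}{\langle\ell\rangle}\Big)^2\Big\rangle .
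\]
The free triplet is exponentially rare.
Also $r\to0$, since at fixed $r>0$ the left side of (\ref{gas}) tends to zero.
The factor $e^{-\beta\tau_k}$ is $1-O(\lambda^{k-K})$ for $k\ge K$, and it is doubly exponentially small in $K-k$ for $k<K$.
Hence the sum in (\ref{gas}) equals $e^{-rK}[r^{-1}+O(1)]$, which gives $e^{-rK}\simeq r$ and $r\simeq(\ln K)/K$.
The same splitting of the sums gives
\[
\langle\ell\rangle\simeq K,\qquad\langle\ell^2\rangle=O(K^2),\qquad
\langle\beta v\rangle=O(r),\qquad\langle(\beta v)^2\rangle\simeq r\Psi .
\]
Thus $s_{\rm LG}\simeq r$.
The subtracted term in $c_{\rm LG}$ has mean square $O(r^2)$, so $c_{\rm LG}\simeq r\Psi/K$.
The bound (\ref{err}) transfers both results to the spin chain, which proves (\ref{log}).
For $\gamma=0$, by contrast, $s\to\ln2$ and $c$ is exponentially small at this field.
The Ising limit and the limit $T\to0$ do not commute.

In conclusion, a weak quantum inter-dimer coupling splits the jump between the 1/4 and 1/2 plateaux
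into infinitely many jumps.
One lattice gas describes all of them with a proved error bound.
The minimum of the specific heat found in Ref.~\cite{source} recurs at every jump,
while at their accumulation point the entropy and the specific heat vanish only logarithmically.
Two limitations remain.
We have not computed $g_0$, and the proof does not reach the value $g=0.7$ used in Refs.~\cite{source,sr}.
We also do not treat the fields near saturation, where a gapless spin liquid was found for the Heisenberg chain \cite{vs16}.

\appendix

\section{Spectrum of a fragment}

A fragment is an alternating chain of dimer sites and spin-1 sites.
We consider more generally a segment, that is, any run of consecutive sites.
The bond $p$ joins a spin 1 to an adjacent spin 1/2 and carries
\[
V_p=z_pS^z\sigma^z+t_p(S^x\sigma^x+S^y\sigma^y).
\]
The physical values are $z_p=g$ and $t_p=\gamma g$.
We also allow fields $\mu,\nu$ coupled to the $z$ components of the leftmost and rightmost spins of the segment,
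and count these terms among the $V_p$.

Let $\Omega$ be the product of horizontal singlets and of spin-1 states with $S^z=1$.
Let $N$ be the number of horizontal triplets, and put
\[
Q=\sum(1-S^z)+\sum\Big({\bf a}\cdot{\bf b}+\frac34-a^z-b^z\Big).
\]
A dimer contributes $0,0,1,2$ to $Q$ in the singlet, $|+\rangle$, $|0\rangle$, $|-\rangle$, respectively.
Every $V_p$ conserves $N-Q$, and at $\mu=\nu=0$
\[
H_k=k(1-h)+(1-h)N+hQ+\sum_pV_p .
\]
A product basis vector is labelled by the set $X$ of sites at which it differs from $\Omega$, together with their states.
Write it as $|X\rangle=A_X\Omega$, where $A_X$ is the product over these sites of the operators
$|\text{state}\rangle\langle\text{reference state}|$.
The $A_X$ commute, and $A_XA_Y=0$ if $X$ and $Y$ overlap.
Vectors and operators are estimated in the $\ell^1$ norm of this basis.

We first prove uniform analyticity by the Kirkwood-Thomas method \cite{kt,dk,yar}.
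Take $H_0=(N+Q)/2$, which equals $N$ in the sector $N=Q$.
Its eigenvalues satisfy $\omega_X\ge|X|/2$.
Let all couplings be complex, with modulus at most $\delta$.
The vector $e^A\Omega$, with $A=\sum_{X\ne\emptyset}\phi_XA_X$, is an eigenvector of $H_0+\sum V_p$
with eigenvalue $E$ if
\begin{equation}
\label{KT}
\phi_X=-\frac1{\omega_X}\sum_p\langle X|\tilde V_p|\Omega\rangle,\qquad
E=\sum_p\langle\Omega|\tilde V_p|\Omega\rangle,\qquad \tilde V_p=e^{-A}V_pe^{A}.
\end{equation}
Only the part of $A$ that meets the support of $V_p$ enters $\tilde V_p$, and its cube vanishes.
So $\tilde V_p$ is a polynomial in $\phi$ of degree at most four.

We use the norm $\|\phi\|=\max_i\sum_{X\ni i}|X||\phi_X|$.
A term of $\tilde V_p\Omega$ containing $\phi_{X_1}\cdots\phi_{X_n}$ has norm at most $C\delta\prod|\phi_{X_j}|$.
It can excite a site $i$ only if $i$ belongs to $p$ or to some $X_j$.
In the first case there are $O(1)$ choices of $p$, and each sum over an $X_j$ costs at most $2\|\phi\|$.
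In the second case there are $O(|X_j|)$ choices of $p$, and the sum over $X_j\ni i$ costs $C\|\phi\|$.
The other sums again cost $2\|\phi\|$ each.
Since $|X|/\omega_X\le2$, each multilinear part of the map (\ref{KT}) has norm at most $C\delta$.

For $\delta\le\delta_0$, an absolute constant, the map is therefore a contraction of the unit ball.
Its fixed point obeys $\|\phi\|\le C\delta$.
The iterates starting from zero are polynomials in the couplings and converge uniformly.
Hence $E$ is analytic in the polydisc of radius $\delta_0$, where
\begin{equation}
\label{analytic}
|E|\le C\times(\text{number of sites}).
\end{equation}
Its Taylor series is the ordinary perturbation series of the state $\Omega$.
The iteration preserves the sector $N=Q$, so every term of $A$ raises $Q$ by at least one.

We now take a fragment with $k\ge1$ and physical couplings, and show that this eigenvalue is the lowest one.
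The matrix $\tilde H=e^{-A}[(1-h)N+hQ+\sum V_p-E]e^A$ annihilates $\Omega$, so
\begin{equation}
\label{col}
\tilde H|X\rangle=[(1-h)N+hQ]\,|X\rangle+\sum_p[\tilde V_p,A_X]\Omega .
\end{equation}
At most $2|X|$ bonds contribute.
We rescale the basis so that the matrix becomes $B_{YX}=g^{[Q(Y)-Q(X)]/2}\tilde H_{YX}$, and estimate
\[
\kappa_X=B_{XX}-\sum_{Y\ne X}|B_{YX}| .
\]
Split $V_p=V_p^++V_p^0+V_p^-$ according to the change of $N$, which equals that of $Q$.
The part $V_p^0$ is obtained by replacing $\boldsymbol{\sigma}$ with $({\bf a}+{\bf b})/2$.
Let $N_+$ be the number of dimers in the state $|+\rangle$.
Both $N$ and $|X|$ are at most $N_++Q$.
The sum in (\ref{col}) has three kinds of terms.

(i) The operator $\tilde V_p-V_p$ has norm $O(g^2)$.
It contains at least one factor of $A$, so it cannot lower $Q$.
These terms contribute at most $Cg^2|X|$ in absolute value to the column of $B$.

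(ii) The terms $V_p^+$ raise $Q$ and contribute at most $Cg^{3/2}|X|$.

(iii) The terms $V_p^0$ and $V_p^-$ annihilate $\Omega$, so they act directly on $|X\rangle$.
At most $2Q$ bonds touch a site with nonzero $Q$, and together they contribute at most $Cg^{1/2}Q$.
On any other bond $V_p^-$ gives zero.
There $V_p^0$ is diagonal, equal to $g/2$ for a dimer $|+\rangle$ and to zero for a singlet.
At least $N_+-2Q$ of the dimers $|+\rangle$ have such a bond.

Using (\ref{window}) we obtain, for small $g$,
\[
\kappa_X\ge\frac Q2+\frac g2(N_+-2Q)-Cg^{1/2}Q-Cg^{3/2}(N_++Q)\ge\frac g4\,|X| .
\]

The eigenvalues $\Delta_1\le\Delta_2\le\dots$ of $B$ are real, since $B$ is similar to a Hermitian matrix.
The sum $\Delta_1+\dots+\Delta_n$ is an eigenvalue of the additive compound of $B$,
that is, of $B$ acting as a one-body operator on antisymmetric $n$-tensors \cite{fiedler}.
The column of this compound labelled by an $n$-element set $I$ has diagonal entry $\sum_{X\in I}B_{XX}$.
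Its off-diagonal absolute sum is at most $\sum_{X\in I}\sum_{Y\ne X}|B_{YX}|$.
Gershgorin's theorem therefore gives
\[
\Delta_1+\dots+\Delta_n\ge d_1+\dots+d_n\qquad\text{for all }n,
\]
where $d_1\le d_2\le\dots$ are the numbers $g|X|/4$.
Zero is an eigenvalue, $d_1=0$ and $d_2=g/4$.
Hence $\Delta_1=0$ and $\Delta_2\ge g/4$, and in particular $E=E_k$.
Finally, convexity and summation by parts give
\[
\sum_i\big(e^{-\beta\Delta_i}-e^{-\beta d_i}\big)\le-\beta\sum_ie^{-\beta\Delta_i}(\Delta_i-d_i)\le0 .
\]
Each of the $2k+1$ sites has at most three excited states, so (\ref{trace}) follows.

\section{Second differences of the fragment energy}

The first nonzero order of $D_k$ is $g^{3k-1}$.
The difficulty is to control the remainder uniformly in $k$.
We do this by a renewal decomposition of the Taylor series of $E$,
similar to those of Ornstein-Zernike theory \cite{ci}.
We treat all $z_p,t_p$ as independent variables and use four properties.
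Each is evident for small real couplings, and so holds for the series.

(a) If $z_p=t_p=0$, the energy is the sum of the energies of the two parts.
The bonds occurring in a monomial thus form an interval.

(b) The energy is even in each $t_p$.
To see this, rotate all spins on one side of $p$ by $\pi$ about the $z$ axis.

(c) If $t_p=0$ on the bonds of a spin-1 site, its $S^z=1$ is a number, and the energy is additive across that site.
A monomial with variables on both sides of the site must therefore contain $t_p^2$ for one of its bonds.
Here $\mu$ counts as lying to the left of the segment, and $\nu$ to the right.

(d) At $z_p=t_p=0$, the Hellmann-Feynman theorem gives
$\partial_{z_p}E=(\partial_\nu E_{\rm left})(\partial_\mu E_{\rm right})$.
The fields act on the two spins joined by $p$, and are set to zero after differentiation.

Consider the fragment with $k+1$ spin-1 sites, and number its bonds $1,\dots,2k+2$.
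Call the $k-1$ spin-1 sites other than the first and the last one inner spins.
Switching off both bonds of the first or the last spin 1 turns $E_{k+1}$ into $E_k$, and doing both gives $E_{k-1}$.
By (a) and inclusion-exclusion, $D_k$ is the sum of those monomials of $E_{k+1}$ in which all bonds $2,\dots,2k+1$ occur.

We call $p$ a cut of a monomial if the monomial contains exactly $z_p^1t_p^0$.
By (b), every other bond that occurs has degree at least two.
The bonds $1$ and $2k+2$ cannot be cuts, by (d), because a free singlet has no local moment.
The cuts divide the fragment into blocks.
By repeated use of (d), the sum of the monomials with given cuts is a product.
It has a factor $g$ for each cut, $\partial_\nu E$ for the first block, $\partial_\mu E$ for the last block,
and $\chi=\partial_\mu\partial_\nu E$ for each middle block.
In each factor we keep only monomials of degree at least two in every internal bond,
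except that the bonds $1$ and $2k+2$ may also be absent.

Suppose that a block contains $n$ inner spins and $q$ bonds that must have degree at least two.
By (\ref{analytic}) and Cauchy's inequality, a coefficient of total degree $d$ is at most $C(q+1)\delta_0^{-d}$.
Summing over the exponents gives a factor $Cg^2$ for each of the $q$ bonds.
By (c), each inner spin supplies a factor $\gamma^2$, and different spin-1 sites have no common bond.
Therefore
\begin{equation}
\label{block}
|\text{weight of the block}|\le C^{q+1}g^{2q}\gamma^{2n}.
\end{equation}
The terms of degree greater than $2q$ obey the same bound with one more factor $g$.

We need the lowest order of $\chi$ for the shortest middle blocks.
A single spin-1 site has $\chi=0$.
A single dimer has $E=-(\mu-\nu)^2/4+\dots$, so $\chi=1/2$.

Next take a spin 1 followed by a dimer.
The spin 1 passes one quantum to ${\bf a}$ with matrix element $t/\sqrt2$.
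To first order in $\nu$, the spin ${\bf a}$ points down with probability $(1-\nu)/2$,
and the energy denominator is $1-\mu+\nu/2$.
The term of order $t^2$ is thus
\[
-\frac{t^2}{4}\,\frac{1-\nu}{1-\mu+\nu/2},\qquad\text{which gives}\quad\chi=\frac{t^2}{2}.
\]
The mirror image of this block has the same $\chi$.

Last, take a spin 1, a dimer and a spin 1, with transverse couplings $t,t'$.
Besides $\Omega$, the sector contains $|0,+,1\rangle$, $|1,+,0\rangle$ and $|1,0,1\rangle$,
with excitation energies $1-\mu$, $1-\nu$ and $1$.
The first two are coupled to $\Omega$ by $-t/2$ and $t'/2$, and to the third by $t/2$ and $t'/2$.
The $t^2t'^2$ term of fourth-order perturbation theory is
\[
\frac{t^2t'^2}{16}\Big[\frac2{(1-\mu)(1-\nu)}+\frac1{(1-\mu)(1-\nu)^2}+\frac1{(1-\mu)^2(1-\nu)}\Big],
\qquad\text{which gives}\quad\chi=\frac38t^2t'^2 .
\]
By (c), the last two blocks have no other terms of degree $2q$.

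Now form $G=\sum_{k\ge1}D_kx^{k-1}$, so that $x$ counts inner spins, and put $x=2\xi/(\gamma^2g^3)$.
A cut has type 1 if a spin 1 lies on its left, and type 2 if a dimer does.
Let $M_{ij}$ be the sum of $g\chi x^n$ over the middle blocks that lead from a cut of type $i$ to a cut of type $j$.
These blocks are
\[
\begin{array}{c|c|c|c}
ij&\text{end sites}&n&q\\ \hline
11&\text{dimer, spin 1}&n\ge1&2n-1\\
12&\text{dimer, dimer}&n\ge0&2n\\
21&\text{spin 1, spin 1}&n\ge2&2n-2\\
22&\text{spin 1, dimer}&n\ge1&2n-1
\end{array}
\]
By (\ref{block}), each contributes at most $C^{n+1}g^{2q+1-3n}$ for $|\xi|\le3$.
In every row the shortest block dominates, and the values computed above give
\[
M=\begin{pmatrix}\xi+O(g)&g\,[\frac12+O(g)]\\[3pt]
g^{-1}[\frac32\xi^2+O(g)]&\xi+O(g)\end{pmatrix}.
\]
All error terms here and below are analytic in $|\xi|<3$.

The first block has $q=2n$ if it ends with a spin 1, and $q=2n+1$ if it ends with a dimer.
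For $n=q=0$ its weight is $1+O(g^2)$.
Including the cut that follows, the first blocks give the row vector $U=\big(g[1+O(g)],\,O(g^3)\big)$.
By reflection, the last blocks give the column vector $W$ with $W_1=O(g^2)$ and $W_2=1+O(g)$.
Monomials without cuts have $q=2n+2$ and contribute $O(g^4)$ in total. Therefore
\begin{equation}
\label{G}
G=U(1-M)^{-1}W+O(g^4)=g^2\,\frac{\frac12+O(g)}{1-2\xi+\frac14\xi^2+O(g)} .
\end{equation}

The polynomial $1-2\xi+\xi^2/4$ has the roots $\xi_\pm=4\pm2\sqrt3$, with derivatives $\pm\sqrt3$ there.
Its modulus is at least 2 on the circle $|\xi|=2$.
By Rouch\'e's theorem, $G$ has exactly one pole inside this circle, at a real point $\xi_*=\xi_-+O(g)$.
Its residue is $-g^2[1+O(g)]/(2\sqrt3)$.
The coefficient of $\xi^{k-1}$ is the contribution of this pole plus the Cauchy integral over the circle.
In that integral we may drop the error terms of (\ref{G}) at a cost of $O(g^32^{-k})$,
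and then evaluate it by the pole at $\xi_+$. We obtain
\[
D_k\Big(\frac2{\gamma^2g^3}\Big)^{k-1}=\frac{g^2}{2\sqrt3}\Big\{\xi_*^{-k}[1+O(g)]-\xi_+^{-k}+O(g2^{-k})\Big\}.
\]
Uniformly in $k$, $(\xi_*/\xi_+)^k=(2-\sqrt3)^{2k}+O(g)$.
This is Eq.~(\ref{D}), with $\lambda=\gamma^2g^3/(2\xi_*)$.

It remains to estimate $u=-\lim E_k/k$.
For uniform couplings $z,t$, the function $E_k(z,t)-E_k(z,0)$ is analytic, even in $t$ and bounded by $Ck$.
At $z=0$ each of the $2k$ bonds contributes $-t^2/4$ in second order.
Cauchy's inequality then gives, for $k\ge1$,
\[
E_k=1-\sqrt{1+g^2}-\tfrac12k\gamma^2g^2[1+O(g)].
\]
This yields the estimates of $u$ and $E_1$ used in the text.

\section{Accuracy of the lattice gas}

To each eigenstate of each fragment assign its length $\ell$ and its excess energy $v=\text{energy}-\ell e_\infty$.
Let $\Phi_\theta(\beta,r)$ be the sum of $e^{-\beta v-r\ell}$ over all these states,
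where the states omitted from (\ref{gas}) carry an extra factor $\theta\in[0,1]$.
Let $r_\theta$ solve $\Phi_\theta=1$. Then $f_{\rm LG}=e_\infty-Tr_0$.
The partition function of the chain is a sum over sequences of fragment states with total length $L+1$.
The renewal theorem therefore gives $f=e_\infty-Tr_1$, provided that this root exists.

Put $\Lambda=e^{\beta g^2}$ and $\eta=e^{-\beta g/8}$.
In the window (\ref{window}) we have $0\le\tau_k\le\tau_0\le g^2$ and $h-h_\infty+\tau_k\le3g^2$.
So (\ref{gas}) implies $\Lambda^{-3}/(e^{r_0}-1)\le1$, and hence $r_0\ge\Lambda^{-3}/2$.

An omitted state of the fragment $k$ has $v=h-h_\infty+\tau_k+\Delta$ with $\Delta\ge g/4$, and $|v|\le1+\Delta$.
Apply (\ref{trace}) at $\beta/2$; for $k=0$ use the explicit levels.
The sum over the omitted states of this fragment then obeys
\begin{equation}
\label{omit}
\sum(1+\Delta)^3e^{-\beta\Delta}\le C\big[(1+3\eta)^{2k+1}-1\big]\le C\eta\,(k+1)e^{6\eta(k+1)}.
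\end{equation}
For small $g$ and $\beta g\ge C$ we have $6\eta\le\Lambda^{-3}/4\le r_0/2$.
Thus $\Phi_\theta$ is finite and smooth near every $r\ge r_0$.
It decreases to zero in $r$, so $r_\theta\ge r_0$ exists.

At $r=r_\theta$ every term of $\Phi_\theta$ is at most one.
Comparison with the singlet term of $k=0$ gives
\[
e^{-\beta(h-h_\infty+\tau_k)-(k+1)r_\theta}\le\Lambda\,e^{-kr_\theta}\le\Lambda\exp(-k\Lambda^{-3}/2).
\]
Combine this with (\ref{omit}) and sum over $k$.
All derivatives of $\Phi_\theta$ in $\beta$ and $r$ up to third order are then bounded by $C\Lambda^C$.
The function $\partial_\theta\Phi_\theta$ and its derivatives up to the same order are bounded by $C\eta\Lambda^C$.
Moreover $|\partial_r\Phi_\theta|\ge1$, because $\ell\ge1$.

By implicit differentiation, $\partial_\theta\partial_\beta^nr_\theta$ for $n\le2$ is a fixed polynomial
in these derivatives, divided by a power of $\partial_r\Phi_\theta$.
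Each of its terms contains one factor differentiated with respect to $\theta$. Consequently
\[
|\partial_\theta\partial_\beta^nr_\theta|\le C\eta\Lambda^C=Ce^{-\beta g(1/8-Cg)}\le Ce^{-\beta g/10}
\]
for small $g$. Integration over $\theta$ from 0 to 1 proves (\ref{err}).

\end{document}
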